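\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\hght}{ht}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Semicontinuity by counting dimensions]
{On semicontinuity of Hilbert--Kunz multiplicity in families, by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's theorem that normalized Hilbert--Kunz functions converge uniformly in a family of finite type with reduced fibers. The colength of a Frobenius power is the corank of a linear map between spaces of polynomials of bounded degree. A single inequality, applied to the kernel and to the image of this map, bounds the error from both sides. The proof works over any Noetherian base and in all residue characteristics at once. Upper semicontinuity of Hilbert--Kunz multiplicity and the application to reduction mod $p$ follow.
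\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of finite colength in an $h$-dimensional Noetherian local ring $B$ of characteristic $p>0$. For a power $q$ of $p$, write $I^{[q]}$ for the ideal generated by the $q$th powers of the elements of $I$. Monsky proved in \cite{Monsky} that the length of $B/I^{[q]}$, divided by $q^h$, has a limit $\ehk(I)$, called the Hilbert--Kunz multiplicity. He also discovered how delicately this limit can depend on a parameter.

\begin{example}[\cite{MonskyQP}]
Over an algebraically closed field of characteristic $2$, consider the surface $z^4+xyz^2+(x^3+y^3)z+\alpha x^2y^2=0$. Its Hilbert--Kunz multiplicity at the origin equals $3$ when $\alpha$ is transcendental over $\mathbb F_2$, and exceeds $3$ when $\alpha$ is algebraic.
\end{example}

So the multiplicity need not be constant on any nonempty open set of parameters, and one asks for upper semicontinuity instead. After partial results of Enescu and Shimomoto \cite{EnescuShimomoto}, Smirnov proved it in \cite{Smirnov} for families of finite type with reduced fibers over an F-finite base. His main theorem, \cite[Theorem~4.7]{Smirnov}, concerns the colength $\ell_q(\mf p)$ of $I^{[q]}$ in the fiber over a prime $\mf p$. It says that, on an open subset of a regular F-finite base,
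\begin{equation}\label{eq intro}
\left|\frac{\ell_{pq}(\mf p)}{(pq)^h}-\frac{\ell_q(\mf p)}{q^h}\right|<\frac Dq
\end{equation}
with $D$ independent of $\mf p$ and $q$. Its companion, \cite[Theorem~4.8]{Smirnov}, treats bases such as $\mathbb Z$, where $p$ varies, and answers a question of Miller from \cite{BrennerLiMiller}. Our Theorem~\ref{main} contains both statements. It holds on the whole base, which need not be regular or F-finite.

Several related estimates are known. Trivedi \cite{Trivedi} obtained \eqref{eq intro} with the bound $Dp^{h-2}/q$ for reductions mod $p$ of graded domains, and general results on reduction mod $p$ were announced by P\'erez, Tucker, and Yao (see \cite{PerezYao} and the introduction of \cite{Smirnov}). In a fixed characteristic, Carvajal-Rojas, Schwede, and Tucker \cite{CST} proved uniform convergence for the local rings of geometrically normal fibers. Datta and Simpson \cite{DattaSimpson} extended this to equidimensional fibers, working with the relative Frobenius after inseparable base change. Lyu and Meng \cite{LyuMeng} treat the localizations of an excellent ring by a uniform version of the Cohen--Gabber theorem.

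\subsection*{Methods and outline}

The proof in \cite{Smirnov} follows the uniform convergence method of \cite{Tucker, PolstraTucker}. It takes a Noether normalization, makes it generically separable, and uses the discriminant lemmas of Hochster and Huneke to construct maps to and from a Frobenius pushforward. These are then specialized to the fibers, and their cokernels are bounded by Hilbert--Samuel theory in families.

We need none of these constructions. We express $\ell_q$ as the corank of the map $(b_i)\mapsto\sum b_if_i^q$, where the $f_i$ generate $I$ and the degrees of the $b_i$ are bounded by a multiple of $q$. When $q$ is replaced by $qQ$, the rank and the nullity each grow by a factor of at least $Q^h$, up to a small error. Their sum is given by the ordinary Hilbert function, so it grows by a factor of about $Q^h$. Hence neither can grow faster, and this is the theorem. Frobenius is used in one fiber at a time, and only Hilbert functions are compared between fibers. Since $Q$ is arbitrary, the rate of convergence comes out directly, with no series to sum.

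The ingredients have precedents. The closest is in \cite[Section~2]{Trivedi}, where Trivedi embeds $p^{h-1}$ copies of $\mathcal O_X(-h)$ into $F_*\mathcal O_X$ on a projective variety of dimension $h-1$, and controls the cokernel through its Hilbert polynomial and Castelnuovo--Mumford regularity. Lemma~\ref{growth} is an affine form of this embedding, and it rests on the computation of the rank of Frobenius already used in \cite{Monsky}. Similar growth under Frobenius underlies the lattice point counts of Hern\'andez and Jeffries \cite{HernandezJeffries}, and computing colengths from syzygies is standard in the graded theory (\cite{Brenner, Trivedi}). What we add is the observation that the same embedding, applied to the syzygies, gives the opposite inequality, so that there is no cokernel to study.

Section~\ref{s degrees} deals with a single algebra over a field, and Section~\ref{s families} with Hilbert functions of fibers. The theorem is proved in Section~\ref{s main}, and the last section records two limitations of the method.

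\section{Degrees and Frobenius powers}\label{s degrees}

Let $k$ be a field, $P=k[x_1,\ldots,x_n]$ with $n\ge1$, and $B=P/J$. We write $P_m$ for the space of polynomials of degree at most $m$, $B_m$ for its image in $B$, and $H_B(m)=\dim_k B_m$. Recall that for $B\ne0$ and large $m$, the function $H_B(m)$ is a polynomial of degree $\dim B$.

In the rest of this section $\chr k=p>0$, and $q,Q$ are powers of $p$. For $v=(b_1,\ldots,b_s)\in B^{\oplus s}$ put $v^{[Q]}=(b_1^Q,\ldots,b_s^Q)$. For a finite-dimensional $k$-subspace $V\subseteq B^{\oplus s}$ put
\[
\Phi_Q(V)=\Span_k\{\,u\,v^{[Q]}\mid u\in B_{nQ},\ v\in V\,\}.
\]

We will use that a finitely generated field $F$ of transcendence degree $t$ over $\mathbb F_p$ satisfies $[F:F^Q]=Q^t$. This is clear for a field $E$ of rational functions, and it passes to a finite extension $F$ of $E$ because $[F:E]=[F^Q:E^Q]$.

\begin{lemma}\label{growth}
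If $B$ is a domain of dimension at least $h$ and $V\subseteq B$ is a finite-dimensional subspace, then $\dim_k\Phi_Q(V)\ge Q^h\dim_kV$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_d$ be a basis of $V$. Suppose first that $k$ is finitely generated over $\mathbb F_p$. The fraction field $K$ of $B$ is spanned over $K^Q$ by $B$, because $a/b=ab^{Q-1}/b^Q$. Reducing exponents modulo $Q$, we see that it is already spanned by $B_{nQ}$. So $K$ has a $K^Q$-basis $u_1,\ldots,u_r\in B_{nQ}$, where
\[
r=[K:K^Q]\ge Q^h[k:k^Q].
\]
The $rd$ elements $u_jv_i^Q$ of $\Phi_Q(V)$ are linearly independent over $k^Q$. Indeed, a relation has the form $\sum_ju_j(\sum_ic_{ij}v_i)^Q=0$ with $c_{ij}\in k$, and this forces all $c_{ij}=0$. Therefore $[k:k^Q]\dim_k\Phi_Q(V)\ge rd$, as required.

For general $k$, note that $\Phi_Q(V)$ is spanned by the finitely many elements $x^\alpha v_i^Q$ with $|\alpha|\le nQ$. Choose a finitely generated subfield $k'\subseteq k$ such that the space of linear relations among them has a basis defined over $k'$, and such that the $v_i$ lie in the image $B'$ of $k'[x_1,\ldots,x_n]$. Replacing $k,B,V$ by $k',B',\sum k'v_i$ changes neither side of the inequality, and $\dim B'\ge\dim B$ by comparing transcendence degrees. So the first case applies.
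\end{proof}

The ideal $L$ in the next statement serves only to discard components of small dimension. If $B$ is equidimensional of dimension $h$, one takes $L=B$ and the error term vanishes.

\begin{corollary}\label{growth reduced}
Let $B$ be reduced, and let $L$ be an ideal contained in every minimal prime $\mf P$ with $\dim B/\mf P<h$. Then every subspace $V\subseteq B_m^{\oplus s}$ satisfies
\[
Q^{-h}\dim_k\Phi_Q(V)\ge\dim_kV-sH_{B/L}(m).
\]
\end{corollary}
\begin{proof}
The subspace $V\cap L^{\oplus s}$ has codimension at most $sH_{B/L}(m)$ in $V$. So it suffices to show that $\dim_k\Phi_Q(V)\ge Q^h\dim_kV$ when $V\subseteq L^{\oplus s}$. We use induction on $\dim_kV$.

If $V\neq0$, some coordinate of some vector in $V$ is nonzero. As $B$ is reduced, this element of $L$ lies outside some minimal prime $\mf P$, and then $\dim B/\mf P\ge h$. Let $\pi\colon B^{\oplus s}\to B/\mf P$ take that coordinate modulo $\mf P$, and let $V'=V\cap\ker\pi\subsetneq V$. The map $\pi$ sends $\Phi_Q(V)$ onto $\Phi_Q(\pi V)$ and kills the subspace $\Phi_Q(V')$. By induction and Lemma~\ref{growth},
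\[
\dim_k\Phi_Q(V)\ge\dim_k\Phi_Q(V')+\dim_k\Phi_Q(\pi V)\ge Q^h\dim_kV.\qedhere
\]
\end{proof}

Next we show that $B/I^{[q]}$ can be computed in degrees that are linear in $q$.

\begin{lemma}\label{presentation}
Suppose that $J$ is generated by $g_1,\ldots,g_t\in P_N$, where $N\ge1$, and that the ideal $I\subseteq B$ is generated by $f_1,\ldots,f_s\in P_N$. Assume that $s\ge n$ and that, for $i\le n$, $f_i$ is a monic polynomial of degree $N$ in $x_i$ alone. Then for every $m\ge nNq$ the map
\[
\mu_{q,m}\colon B_m^{\oplus s}\to B_{m+Nq},\qquad (b_1,\ldots,b_s)\mapsto\sum b_if_i^q,
\]
has cokernel $B/I^{[q]}$.
\end{lemma}
\begin{proof}
Let $\mf a=(f_1^q,\ldots,f_n^q)\subseteq P$. Consider the products $x^\alpha f_1^{q\beta_1}\cdots f_n^{q\beta_n}$ with $0\le\alpha_i<Nq$ and $\beta_i\ge0$. Their top-degree forms run through all monomials, each occurring once. Hence the products of degree at most $d$ form a basis of $P_d$, for every $d$. Those with $\beta\ne0$ span $\mf a$, so
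\[
P=P_m+\mf a\qquad\text{and}\qquad \mf a\cap P_{m+Nq}=\sum_{i\le n}f_i^qP_m .
\]
By the first equality, $B_{m+Nq}\to B/I^{[q]}$ is surjective, and the preimage of $I^{[q]}$ in $P$ is
\[
\sum_jg_jP_m+\sum_if_i^qP_m+\mf a .
\]
The two sums lie in $P_{m+Nq}$. By the second equality, this preimage therefore meets $P_{m+Nq}$ in $\sum_jg_jP_m+\sum_if_i^qP_m$, whose image in $B$ is $\im\mu_{q,m}$.
\end{proof}

\section{Families and Hilbert functions}\label{s families}

For an $R$-algebra $A$ and $\mf p\in\Spec R$, let $A(\mf p)=A\otimes_Rk(\mf p)$ be the fiber over $\mf p$. For an ideal $I\subseteq A$, let $I(\mf p)=IA(\mf p)$.

\begin{definition}\label{def family}
A \emph{family of dimension $h$} is a triple $(R,A,I)$, where $R$ is a Noetherian ring, $A$ is a finitely generated $R$-algebra whose fibers have dimension $h$, and $I\subseteq A$ is an ideal such that $A/I$ is a finite $R$-module. If $q$ is a power of $\chr k(\mf p)>0$, we set
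\[
\ell_q(\mf p)=\dim_{k(\mf p)}A(\mf p)/I(\mf p)^{[q]}
\qquad\text{and}\qquad
\ehk(I(\mf p))=\lim_{q\to\infty}\ell_q(\mf p)/q^h .
\]
\end{definition}

As in \cite{Smirnov}, colengths are measured over $k(\mf p)$; see Remark~\ref{lengths} for ordinary lengths. For reduced fibers, the existence of the limit will be part of Theorem~\ref{main}.

We quote two classical facts about a finitely generated algebra $A$ over a Noetherian ring $R$.
\begin{itemize}
\item \emph{Generic freeness} (\cite[6.9.2]{EGA}). If $R$ is a domain, then $A_c$ is a free $R_c$-module for some $0\ne c\in R$.
\item \emph{Chevalley's theorem} (\cite[13.1.3]{EGA}). For $\mf P\in\Spec A$, let $\delta(\mf P)$ be the largest dimension of an irreducible component of $\Spec A(\mf P\cap R)$ passing through $\mf P$. Then $\{\mf P\mid\delta(\mf P)<h\}$ is open for every $h$.
\end{itemize}

\begin{lemma}\label{generic}
Let $R$ be a Noetherian domain and $A=R[x_1,\ldots,x_n]/J$, with $\dim A(0)=h$. There are an ideal $L\subseteq A$, a nonempty open set $U\subseteq\Spec R$, and constants $a,C$ such that for all $\mf p\in U$:
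\begin{enumerate}
\item $L(\mf p)$ lies in every minimal prime $\mf P$ of $A(\mf p)$ with $\dim A(\mf p)/\mf P<h$;
\item $|H_{A(\mf p)}(m)-am^h|\le Cm^{h-1}$ and $H_{A(\mf p)/L(\mf p)}(m)\le Cm^{h-1}$ for all $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the intersection of the minimal primes of $A$ that belong to the open set $W=\{\delta<h\}$, with $L=A$ if there are none. A prime $\mf P$ as in (1) is a point of $W$. Since $W$ is open, any minimal prime of $A$ below it is also in $W$. This proves (1).

The components of $(A/L)(0)$ are those components of $A(0)$ that have dimension less than $h$. So the Hilbert polynomials of these two rings give (2) for $\mf p=0$. It remains to make the two Hilbert functions independent of $\mf p$.

Let $A_m\subseteq A$ be the image of the polynomials of degree at most $m$. The $R$-algebra $\bigoplus_mA_m/A_{m-1}$ is finitely generated, so it becomes free after inverting a nonzero element of $R$. Then each $A_m/A_{m-1}$ is projective, so each $A_m$ is a finite projective direct summand of $A$. Thus $H_{A(\mf p)}(m)$ is the rank of $A_m$ for all $\mf p$ and $m$. The same argument applies to $A/L$.
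\end{proof}

\begin{remark}\label{affine}
The \emph{affine $I$-families} of \cite{Smirnov} are defined as in Definition~\ref{def family}, with the condition on the fibers replaced by three others: $R\cap I=0$; $\hght\mf P+\dim A/\mf P=\dim A$ for all primes $\mf P\supseteq I$; and the fibers over maximal ideals have dimension $h=\dim A-\dim R$. The convergence theorems there also assume that all fibers have dimension $h$, so they fall under Definition~\ref{def family}.

In fact, every affine $I$-family falls under it after shrinking $\Spec A$ around $V(I)$ (compare \cite[Proposition~3.3]{Lipman}). Each $\mf p$ lies under some $\mf P\supseteq I$. For any such $\mf P$ the ring $A/\mf P$ is finite over $R/\mf p$, so
\[
\delta(\mf P)\ge\hght\mf P-\hght\mf p=\dim A-\dim R/\mf p-\hght\mf p\ge h .
\]
The closed set $\{\delta>h\}$ misses $V(I)$, since closed points of $V(I)$ lie over maximal ideals. Hence it is contained in $V(g)$ for some $g\in1+I$. All fibers of $A_g$ have dimension $h$, and inverting $g$ does not change the local rings of the fibers along $V(I)$.
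\end{remark}

\section{Semicontinuity}\label{s main}

\subsection{Main result}

\begin{theorem}\label{main}
Let $(R,A,I)$ be a family of dimension $h$ with reduced fibers. There is a constant $D$ such that, for every $\mf p\in\Spec R$ with $p=\chr k(\mf p)>0$ and all powers $q,Q$ of $p$,
\[
\left|\frac{\ell_{qQ}(\mf p)}{(qQ)^h}-\frac{\ell_q(\mf p)}{q^h}\right|<\frac Dq .
\]
In particular, $\ehk(I(\mf p))$ exists and $\left|\ehk(I(\mf p))-\ell_q(\mf p)/q^h\right|\le D/q$.
\end{theorem}
\begin{proof}
By Noetherian induction, it suffices to find, for each prime $\mf p_0$, a constant that works on a nonempty open subset of $V(\mf p_0)$. Passing to $R/\mf p_0$ does not change the fibers there. So we assume that $R$ is a domain and look for a constant that works on a nonempty open set.

Write $A=R[x_1,\ldots,x_n]/J$ with $n\ge1$. Since $A/I$ is finite over $R$, the ideal $I$ contains a monic polynomial $f_i\in R[x_i]$ for each $i\le n$. Extend these to generators $f_1,\ldots,f_s$ of $I$. Let $N\ge1$ bound their degrees and the degrees of a set of generators of $J$. Multiplying $f_i$ by a power of $x_i$, and keeping the original later in the list, we arrange that $\deg f_i=N$ for $i\le n$. Now Lemma~\ref{presentation} applies to every fiber with the same $n,N,s$.

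Take $L,U,a,C$ from Lemma~\ref{generic}. Fix $\mf p\in U$ of residue characteristic $p>0$, and put $B=A(\mf p)$ and $H=H_B$. Below, the constants implicit in $O(q^{h-1})$ depend only on $n,N,s,h,a,C$, and so not on $\mf p$, $p$, $q$, or $Q$. Set $m=nNq$. For $t=m$ and for $t=m+Nq$, Lemma~\ref{generic}(2) gives
\begin{equation}\label{scale}
Q^{-h}H\bigl(Q(t+n)\bigr)=a(t+n)^h+O(q^{h-1})=H(t)+O(q^{h-1}).
\end{equation}

Consider the two maps
\[
\mu=\mu_{q,m}\colon B_m^{\oplus s}\to B_{m+Nq},
\qquad
\mu'=\mu_{qQ,\,Q(m+n)}\colon B_{Q(m+n)}^{\oplus s}\to B_{Q(m+Nq+n)} .
\]
Let $r,r'$ be their ranks and $z,z'$ the dimensions of their kernels. By Lemma~\ref{presentation},
\begin{equation}\label{corank}
\ell_q(\mf p)=H(m+Nq)-r,\qquad \ell_{qQ}(\mf p)=H\bigl(Q(m+Nq+n)\bigr)-r'.
\end{equation}

For $u\in B_{nQ}$ and $v\in B_m^{\oplus s}$, the vector $uv^{[Q]}$ lies in the source of $\mu'$, and
\[
\mu'(uv^{[Q]})=u\,\mu(v)^Q .
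\]
Therefore $\Phi_Q(\im\mu)\subseteq\im\mu'$ and $\Phi_Q(\ker\mu)\subseteq\ker\mu'$. Corollary~\ref{growth reduced}, applied with the ideal $L(\mf p)$, now gives
\begin{equation}\label{lower}
Q^{-h}r'-r\ge-C(m+Nq)^{h-1},\qquad Q^{-h}z'-z\ge-sCm^{h-1}.
\end{equation}
On the other hand, by the rank--nullity theorem and \eqref{scale},
\[
(Q^{-h}r'-r)+(Q^{-h}z'-z)=s\,Q^{-h}H\bigl(Q(m+n)\bigr)-s\,H(m)=O(q^{h-1}).
\]
Both lower bounds in \eqref{lower} are $O(q^{h-1})$, so each of the two summands is $O(q^{h-1})$. In particular $Q^{-h}r'-r=O(q^{h-1})$, and then \eqref{corank} and \eqref{scale} yield
\[
Q^{-h}\ell_{qQ}(\mf p)-\ell_q(\mf p)=O(q^{h-1}).
\]
Dividing by $q^h$ proves the estimate. It shows that $\ell_q(\mf p)/q^h$ is a Cauchy sequence, and the last assertion follows by letting $Q\to\infty$.
\end{proof}

The case $Q=p$ gives \cite[Theorems~4.7 and~4.8]{Smirnov}, with the open set equal to $\Spec R$. The last assertion gives \cite[Corollary~4.9]{Smirnov}.

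\begin{remark}\label{lengths}
After enlarging $D$, the estimate holds for all ideals of $A(\mf p)$ that contain $I(\mf p)$. In the notation of the proof, such an ideal is generated by $f_1,\ldots,f_n$ and at most $N^n$ polynomials of degree at most $nN$, so we only have to increase $N$ and $s$. This applies to each primary component of $I(\mf p)$, and there are at most $N^n$ of these. Dividing by the residue degrees and adding, we see that the theorem also holds for lengths over $A(\mf p)$ in place of dimensions over $k(\mf p)$.
\end{remark}

\begin{corollary}\label{semi}
Let $R$ have characteristic $p>0$, and let $(R,A,I)$ be a family of dimension $h$ with reduced fibers. Then $\mf p\mapsto\ehk(I(\mf p))$ is upper semicontinuous, that is, $\{\mf p\mid\ehk(I(\mf p))<\lambda\}$ is open for every real $\lambda$.
\end{corollary}
\begin{proof}
The $R$-module $A/I^{[q]}$ is finite, and $\ell_q(\mf p)$ is the dimension of its fiber at $\mf p$. So $\ell_q$ is upper semicontinuous by Nakayama's lemma. If $\ehk(I(\mf p))<\lambda$, choose $q$ with $\ehk(I(\mf p))+2D/q<\lambda$. By Theorem~\ref{main}, the open set $\{\ell_q/q^h<\lambda-D/q\}$ contains $\mf p$, and the multiplicity is less than $\lambda$ on it.
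\end{proof}

By Remark~\ref{affine}, this includes \cite[Corollary~4.10]{Smirnov}.

\subsection{Families over \texorpdfstring{$\mathbb Z$}{Z}}

Theorem~\ref{main} already allows the characteristic to vary. So it also gives the answer to Miller's question obtained in \cite[Corollary~4.12]{Smirnov}.

\begin{corollary}
Let $(\mathbb Z,A,I)$ be a family of dimension $h$ with reduced fibers, and fix $e\ge1$. Then
\[
\lim_{p\to\infty}\left(\ehk(I(p))-\frac{\ell_{p^e}(p)}{p^{eh}}\right)=0 .
\]
\end{corollary}
\begin{proof}
The difference has absolute value at most $D/p^e$.
\end{proof}

\section{Questions}

\subsection{Nilpotents}
Reducedness was used only in Corollary~\ref{growth reduced}, and geometric reducedness was not used at all. That corollary fails in the presence of nilpotents, since $\Phi_p(V)=0$ when $V$ is spanned by an element of square zero. In a fixed characteristic, the estimates of \cite{DattaSimpson} do allow nonreduced fibers. Can $\Phi_Q$ be modified so that the same count covers such fibers, with a constant independent of $p$?

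\subsection{Power series}
The degree filtration requires $A$ to be of finite type over $R$, as is also assumed in \cite{Smirnov}. Is there a similar count for quotients of $R[[x_1,\ldots,x_n]]$?

\end{document}
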